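\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\Bbbk}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sVec}{\mathrm{sVec}}
\newcommand{\uRep}{\underline{\mathrm{Rep}}}

\title[Ideals in Deligne's category by averaging]
{Ideals in Deligne's category $\mathrm{Rep}(GL_\delta)$\\ by averaging over a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Comes's theorem that the nontrivial proper ideals of
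Deligne's category $\uRep(GL_\delta)$ are exactly the kernels of the functors to
representations of $GL(m|n)$ with $m-n=\delta$. An averaging argument recovers an
ideal from its restriction to $\uRep(GL_{\delta-1})$, and the classification follows
by induction on the number of strands in a diagram. The proof uses no partitions, no
irreducible representations and no classification of indecomposable objects.
\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be a field of characteristic zero and let $\delta\in\K$. Let
$\C_\delta=\uRep(GL_\delta)$ be Deligne's category, with generating object $V$ of
dimension $\delta$. Write $Y\le X$ if $Y$ is a retract of $X$. Following \cite{Com},
an \emph{ideal} is a collection $\I$ of objects that is closed under retracts and
under tensoring with arbitrary objects. Closure under direct sums is not assumed. An
ideal is \emph{nontrivial} if it contains a nonzero object. It is \emph{proper} if it
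omits some object, or equivalently if $\one\notin\I$.

For integers $m,n\ge0$ with $m-n=\delta$, let $F_{m|n}\colon\C_\delta\to\sVec$ be the
tensor functor sending $V$ to the super vector space $\K^{m|n}$. Let $\I(m|n)$ be the
ideal of objects that it sends to zero. (Remembering the action of $GL(m|n)$ does not
change this ideal.)

\begin{theorem}[Comes \cite{Com}]
The ideals $\I(m|n)$, for $m,n\in\mathbb Z_{\ge0}$ with $m-n=\delta$, are nontrivial,
proper and pairwise distinct. Every nontrivial proper ideal of $\C_\delta$ is one of
them.
\end{theorem}

\subsection*{Previous proofs}
Comes's proof builds on Comes--Wilson \cite{CW}. It uses the classification of
indecomposable objects by bipartitions, the cap diagram rule for their tensor
products, and the list of indecomposables in $\I(m|n)$. Coulembier \cite{Cou}
classified the tensor ideals of morphisms, and so obtained a second proof. His input
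is the decomposition multiplicities of cell modules for Brauer-type algebras.

The simplest earlier route that I know goes through symmetric groups. O'Sullivan
\cite[\S5]{OS} classifies the tensor ideals of morphisms in this way, and
Derksen--Makam \cite[\S4]{DM} do so with $\delta$ an indeterminate. The method goes
back to Razmyslov's work on trace identities \cite{Raz}. One reduces to two-sided
ideals of the group algebras $\K S_r$, and then uses four ingredients:
\begin{enumerate}
\item Young's description of these ideals by sets of partitions;
\item the branching rule, to add a box to a partition;
\item a partial trace formula for Young symmetrizers, to remove a box;
\item the hook theorem \cite{BR}, to recognize the resulting ideals as kernels.
\end{enumerate}
To reach the theorem above, one then passes from morphisms to objects and shows that
ideals are closed under direct sums.

\subsection*{What is new}
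The contribution of this paper is a proof that needs none of (1)--(4) and no result
about the structure of $\C_\delta$. We restrict an ideal along
$\C_\delta\to\C_{\delta-1}$, show by averaging that nothing is lost, and use
induction. The averaging rests on one count, which gives the factor $\delta+a-1$ in
Proposition~\ref{avg}. The induction builds $\K^{m|n}$ one line at a time, so we never
have to determine the kernel of $F_{m|n}$ or find generators for it. Direct sums need
no separate treatment.

We quote only the definition and universal property of $\C_\delta$ and, for the
distinctness of the ideals, Maschke's theorem. Section~\ref{mor} shows that the same
argument also classifies tensor ideals of morphisms.

Several of the ideas have precedents. Splitting lines off an object is the method of
Deligne's construction of super fibre functors \cite{D02}. Restriction to a smaller
parameter was used by Comes--Ostrik \cite{CO} to study ideals in $\uRep(S_d)$.
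Averaging a splitting is Maschke's argument. Lemma~\ref{formal}(a) is the familiar
criterion for relative projectivity, and Lemma~\ref{parity} is the standard duality
$\delta\leftrightarrow-\delta$.

\section{The category and two formal lemmas}

We recall the definition \cite[\S10]{D07}, \cite[\S3]{CW}. A \emph{word} is a tensor
product of copies of $V$ and $V^*$; the empty word is $\one$. Given words $w,w'$, call
their letters \emph{endpoints}. The $V$'s of $w$ and the $V^*$'s of $w'$ are
\emph{tails}, and the other endpoints are \emph{heads}. A \emph{diagram} $w\to w'$ is
a perfect matching of tails with heads, and its pairs are \emph{strands}. The diagrams
form a basis of $\Hom(w,w')$. They are tensored by juxtaposition and composed by
concatenation, each closed loop giving a factor $\delta$. Every diagram is a composite
of crossings, cups and caps, tensored with identities. The category $\C_\delta$ is
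obtained by adjoining finite direct sums and images of idempotents. Every object $X$
has a dual, with maps $\ev_X\colon X^*\otimes X\to\one$ and
$\coev_X\colon\one\to X\otimes X^*$.

A \emph{tensor functor} is a $\K$-linear strong symmetric monoidal functor. The
universal property \cite[Proposition 10.3]{D07} says the following. In an additive,
idempotent complete, $\K$-linear symmetric monoidal category, any dualizable object of
dimension $\delta$ is the image of $V$ under a tensor functor from $\C_\delta$, and
this functor is unique up to isomorphism.

\begin{lemma}\label{formal}
\textup{(a)} If $Y\le X$, then $\id_Y\otimes\ev_X\colon Y\otimes X^*\otimes X\to Y$
has a right inverse. In particular, $Y\le Y\otimes Y^*\otimes Y$ for every $Y$.

\textup{(b)} If $\one\not\le Y$, then every ideal containing $Y\otimes V$ contains
$Y$.
\end{lemma}

\begin{proof}
(a) Take $\alpha\colon Y\to X$ and $\beta\colon X\to Y$ with $\beta\alpha=\id_Y$. By
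the zigzag identity,
$(\beta\otimes\id_{X^*}\otimes\alpha)\circ(\coev_X\otimes\id_Y)$ is a right inverse.

(b) Since $Y$ is a retract of a sum of words, $\id_Y=\nu+\mu$, where $\nu$ factors
through a sum of copies of $\one$, and $\mu$ through a sum $Z$ of nonempty words.
Every composite $\one\to Y\to\one$ is zero, so $\nu^2=0$. Thus $\mu$ is invertible and
$Y\le Z$. As $V^*\le V^*\otimes V\otimes V^*$, we have $Z\le A\otimes V$ for some $A$.
Hence $Y\le Y\otimes Y^*\otimes Y\le Y\otimes Y^*\otimes A\otimes V$, and the last
object lies in every ideal containing $Y\otimes V$.
\end{proof}

\begin{lemma}\label{parity}
There is a monoidal equivalence $T\colon\C_{-\delta}\to\C_\delta$ that fixes words and
multiplies each diagram by a sign. If $m-n=\delta$, then $F_{m|n}T$ and $F_{n|m}$ kill
the same objects and the same morphisms.
\end{lemma}

\begin{proof}
Consider the category of $\mathbb Z/2$-graded objects $(X_0,X_1)$ of $\C_\delta$, with
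the Koszul sign rule. Its object $(0,V)$ has dimension $-\delta$, so it defines a
tensor functor $X\mapsto(X_0,X_1)$ on $\C_{-\delta}$. Put $TX=X_0\oplus X_1$. Then $T$
is monoidal, fixes words, $\ev_V$ and $\coev_V$, and negates crossings. So it
multiplies each diagram by a sign, and is therefore an equivalence. Finally,
$X\mapsto F_{m|n}(X_0)\oplus\bigl(F_{m|n}(X_1)\otimes\K^{0|1}\bigr)$ is a tensor
functor sending $V$ to $\K^{n|m}$, so it is isomorphic to $F_{n|m}$.
\end{proof}

\section{Restriction and averaging}

Let $U$ be the generator of $\C_{\delta-1}$. Put $W=U\oplus\one$, and let
$p\in\End(W)$ be the projection onto $\one$. Since $\dim W=\delta$, the universal
property gives a tensor functor
\[
\Phi\colon\C_\delta\to\C_{\delta-1},\qquad V\mapsto W.
\]
It also gives
\begin{equation}\label{compat}
F_{m|n}\circ\Phi\cong F_{m+1|n}\qquad\text{whenever } m-n=\delta-1.
\end{equation}

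For a word $w$, the object $\Phi w$ is a direct sum of words in $U$ and $U^*$. So a
morphism $\Phi w\to\Phi w'$ is a matrix. An entry is specified by choosing, at each
endpoint, either the summand $\one$ or the summand $U$ (respectively $U^*$).

A \emph{partial diagram} $w\to w'$ is a partial matching of tails with heads. Its
unmatched endpoints are called \emph{loose}. We read it as a morphism
$\Phi w\to\Phi w'$: each strand carries $\id_W$, and each loose endpoint carries the
inclusion of, or the projection onto, the summand $\one$ of $W$ or $W^*$.

\emph{The partial diagrams form a basis of $\Hom(\Phi w,\Phi w')$.} Indeed, if the
strands carried $\id_W-p$ instead, we would get exactly the diagram bases of all the
matrix entries. A strand carrying $p$ is the same as two loose endpoints, so the two
families differ by a change of basis that is unitriangular with respect to the number
of strands.

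\begin{proposition}[Averaging]\label{avg}
Suppose that $\delta$ is not a negative integer. Let $f\colon X\to Z$ and
$\varphi\colon Y\to Z$ be morphisms of $\C_\delta$. If $\Phi\varphi=\Phi f\circ g$ for
some $g$, then $\varphi\otimes\id_V=(f\otimes\id_V)\circ g'$ for some $g'$.
\end{proposition}

\begin{proof}
Put $c_0=\delta$, $c_1=1$, and $c_a=1/\bigl((\delta+1)\cdots(\delta+a-1)\bigr)$ for
$a\ge2$. Then
\begin{equation}\label{rec}
(\delta+a-1)\,c_a=c_{a-1}\qquad(a\ge1).
\end{equation}
A \emph{completion} of a partial diagram $d$ is a diagram obtained by matching up all
its loose endpoints. Let $\sigma(d)$ be the sum of the completions of $d$. Define a
linear map $E\colon\Hom(\Phi w,\Phi w')\to\Hom(w,w')$ by
\[
E(d)=c_a\,\sigma(d)\qquad\text{if $d$ has $a$ loose tails and $a$ loose heads,}
\]
and by $E(d)=0$ if these two numbers differ. We claim that
\begin{equation}\label{lin}
E(\Phi h\circ d)=h\circ E(d)
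\qquad\text{for all } d\colon\Phi w\to\Phi w' \text{ and } h\colon w'\to w''.
\end{equation}
It suffices to check this when $d$ is a partial diagram and $h$ is a single crossing,
cup or cap, tensored with identities. We may assume that $d$ has $a$ loose tails and
$a$ loose heads, since otherwise $\Hom(w,w'')=0$. There are two cases.

\emph{Case 1: $h$ is not a cap joining two loose endpoints.} Then $\Phi h\circ d$ is a
partial diagram $d'$ with the same $a$, multiplied by $\delta$ if $h$ closes a strand
of $d$ into a loop. (If a cap joins a loose endpoint to a strand, the strand
disappears and its other end becomes loose.) Composition with $h$ takes the
completions of $d$ bijectively to those of $d'$, with the same loop factor. So
\eqref{lin} holds.

\emph{Case 2: $h$ is a cap joining two loose endpoints $x,y$.} The composite
$\one\to W\to\one$ is the identity, so $d'=\Phi h\circ d$ is $d$ with $x$ and $y$
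deleted. Each completion of $d'$ arises from exactly $a$ completions of $d$. One of
them has the extra strand $\{x,y\}$, which the cap closes into a loop. The other $a-1$
are obtained by cutting one of the $a-1$ added strands and attaching the two pieces to
$x$ and $y$; these create no loop. Hence
\[
h\circ\sigma(d)=(\delta+a-1)\,\sigma(d'),
\]
and \eqref{lin} follows from \eqref{rec}.

Now we prove the proposition. By adding complementary summands and extending
$f,\varphi,g$ by zero, we may assume that $X,Y,Z$ are direct sums of words. Extend $E$
entrywise to such sums, so that \eqref{lin} still holds. For a word $w$, the partial
diagram $\id_{\Phi w}\otimes p$ has $a=1$, and its only completion is the identity.
Thus $E(\id_{\Phi Y}\otimes p)=\id_{Y\otimes V}$. Applying \eqref{lin} twice gives
\[
(f\otimes\id_V)\circ E(g\otimes p)=E(\Phi\varphi\otimes p)
=(\varphi\otimes\id_V)\circ E(\id_{\Phi Y}\otimes p)=\varphi\otimes\id_V.\qedhere
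\]
\end{proof}

\begin{remark}
This remark only explains where the weights come from. For a positive integer $\delta$
and a uniformly random unit vector $u\in\mathbb C^\delta$, the mean of
$(uu^*)^{\otimes a}$ is $\delta^{-1}c_a\sum_{\pi\in S_a}\pi$. So $\delta^{-1}E$
averages over the position of the line $\one\subset W$. Multiplying by $\delta$ removes
the pole at $\delta=0$, at the cost of the extra factor $V$ in the proposition.
\end{remark}

\section{Proof of the theorem}

\subsection{Every nontrivial proper ideal is some $\I(m|n)$}\label{ind}
Say that an ideal $\I$ \emph{meets level $r$} if some nonzero linear combination of
$r$-strand diagrams $w\to w'$ factors through an object of $\I$. A nonzero object is
the image of a nonzero idempotent matrix of morphisms between words, and each entry
factors through that object. So every nontrivial ideal meets some level.

We show by induction on $r$, for all $\delta$ at once, that a proper ideal $\I$ of
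$\C_\delta$ meeting level $r$ is some $\I(m|n)$. For $r=0$ there is nothing to prove,
since an ideal meeting level $0$ contains $\one$. Let $r\ge1$. By Lemma~\ref{parity} we
may assume that $\delta$ is not a negative integer.

Suppose first that $V\in\I$. Then $\delta=0$, since otherwise $\one\le V^*\otimes V$.
By Lemma~\ref{formal}(b), a proper ideal containing $V$ must equal
$\{Y:\one\not\le Y\}$. Both $\I$ and $\I(0|0)$ are such ideals, so $\I=\I(0|0)$.

Now suppose that $V\notin\I$, and put
\[
\I'=\{A\in\C_{\delta-1}: A\le\Phi X\text{ for some }X\in\I\}.
\]
Since $U\le\Phi V$, every object of $\C_{\delta-1}$ is a retract of some $\Phi B$.
Hence $\I'$ is an ideal.

\emph{Step 1: $Y\in\I$ if and only if $\Phi Y\in\I'$.} One direction is clear. For the
other, let $\Phi Y\le\Phi X$ with $X\in\I$. By Lemma~\ref{formal}(a),
$\Phi(\id_Y\otimes\ev_X)$ has a right inverse. Proposition~\ref{avg}, with
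$f=\id_Y\otimes\ev_X$ and $\varphi=\id_Y$, gives
\[
Y\otimes V\le Y\otimes X^*\otimes X\otimes V\in\I .
\]
Thus $\Phi Y\in\I'$ implies $Y\otimes V\in\I$. Since $V\notin\I$, the case $Y=\one$
shows that $\I'$ is proper. So $\Phi Y\in\I'$ also implies $\one\not\le Y$, and
Lemma~\ref{formal}(b) gives $Y\in\I$.

\emph{Step 2: $\I'$ meets level $r-1$.} Let $h\ne0$ be a combination of $r$-strand
diagrams that factors through $X\in\I$. Choose a strand $\{x,y\}$ of a diagram
occurring in $h$. Take the matrix entry of $\Phi h$ that has the summand $\one$ at $x$
and $y$, and $U$ or $U^*$ at all other endpoints. A diagram without the strand
$\{x,y\}$ contributes zero to this entry. A diagram with that strand contributes the
diagram obtained by erasing it, and distinct diagrams remain distinct. So the entry is
a nonzero combination of $(r-1)$-strand diagrams, and it factors through
$\Phi X\in\I'$.

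By induction, $\I'=\I(m|n)$ for some $m,n\ge0$ with $m-n=\delta-1$. By Step 1 and
\eqref{compat}, $\I=\I(m+1|n)$. This completes the induction. In particular,
$\C_\delta$ has no nontrivial proper ideal when $\delta\notin\mathbb Z$.

\subsection{The ideals $\I(m|n)$ are proper, nontrivial and distinct}
They are proper because $F_{m|n}(\one)\ne0$. For the rest, it suffices to find an
object of $\I(m|n)$ that lies in no $\I(m+j|n+j)$ with $j\ge1$.

Let $N=(m+1)n+1$ and $s=(m+1)N$. Arrange the factors of $V^{\otimes s}$ in an array
with $m+1$ rows and $N$ columns. In $\End(V^{\otimes s})=\K S_s$, let $R$ be the sum of
the permutations preserving each row, and let $C$ be the signed sum of those
preserving each column. The $s$-th tensor power of a super vector space has a basis
consisting of the fillings of the array by homogeneous basis vectors.

Consider $\K^{m|n}$. A filling with at least $N$ odd entries repeats an odd vector in
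some row, so $R$ kills it. A filling with fewer than $N$ odd entries has a purely even
column. That column repeats a vector, so $C$ kills the filling. Since $R$ preserves
the number of odd entries, $F_{m|n}(CR)=0$.

For $\K^{m+j|n+j}$, fill row $i$ with the $i$-th even basis vector. Then $R$ multiplies
this filling by $(N!)^{m+1}$, and $C$ sends it to a signed sum of distinct fillings. So
$F_{m+j|n+j}(CR)\ne0$.

By Maschke's theorem, the left ideal $\K S_s\,CR$ is generated by an idempotent $e$.
Each of $e$ and $CR$ is a left multiple of the other, so they are killed by the same
functors. The image of $e$ is the required object, and the theorem is proved. \qed

\section{Complement: ideals of morphisms}\label{mor}

This section is not needed for the theorem. A \emph{tensor ideal} $\J$ is a family of
subspaces of the Hom spaces that is closed under composing and tensoring with arbitrary
morphisms. It is determined by the morphisms between words that it contains. Our
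argument also recovers the following result of \cite{Cou} and \cite{OS}.

\begin{proposition}
Every nonzero proper tensor ideal $\J$ of $\C_\delta$ is the kernel of some $F_{m|n}$.
\end{proposition}

\begin{proof}
We use induction on an $r$ such that $\J$ contains a nonzero combination of $r$-strand
diagrams. As before, $r\ge1$, and we may assume that $\delta$ is not a negative integer.
If $\id_V\in\J$, then $\delta=0$ and $\J$ contains the identity of every nonempty word.
Together with $\J(\one,\one)=0$ this determines $\J$, so $\J=\ker F_{0|0}$.

Otherwise, let $\J'$ consist of all composites $\beta\circ\Phi h\circ\alpha$ with
$h\in\J$. This is a tensor ideal, because $\J$ is closed under direct sums of morphisms
and every object of $\C_{\delta-1}$ is a retract of some $\Phi B$. Suppose that
$\varphi\colon w\to w'$ satisfies $\Phi\varphi=\beta\circ\Phi h\circ\alpha$, with
$h\colon X_1\to X_2$ in $\J$. By the zigzag identity, $\Phi\varphi=\Phi f\circ g$ for
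\[
f=\id_{w'}\otimes\bigl(\ev_{X_2}\circ(\id_{X_2^*}\otimes h)\bigr)\in\J,\qquad
g=(\beta\otimes\id\otimes\alpha)\circ(\coev_{\Phi X_2}\otimes\id_{\Phi w}).
\]
Proposition~\ref{avg} gives $\varphi\otimes\id_V\in\J$. If $w=w'=\one$, this forces
$\varphi=0$, because $\id_V\notin\J$. If not, we recover $\varphi$ from
$\varphi\otimes\id_V$ by splicing the extra strand onto an endpoint of $\varphi$, using
cups, caps and crossings. In both cases $\varphi\in\J$.

Hence $\J=\Phi^{-1}(\J')$, and in particular $\J'$ is proper. The matrix entry in Step 2
of \S\ref{ind} is a nonzero combination of $(r-1)$-strand diagrams in $\J'$. By
induction $\J'=\ker F_{m|n}$ for some $m,n$, so $\J=\ker F_{m+1|n}$ by \eqref{compat}.
\end{proof}

\end{document}
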